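\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calR}{\mathcal{R}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{A short proof of the bounds on the depth of Tsirelson's norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j(n)$ be the number of iterations needed to compute Tsirelson's norm of every vector
supported on the first $n$ coordinates. Beanland and Hodor, building on work of Beanland, Duncan,
and Holt, showed that $\sqrt{2n}-3\leq j(n)\leq 2\sqrt n+4$. We derive both inequalities from the
definition of the norm in three short lemmas. With one more lemma, we improve the upper bound to
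$\sqrt{2n}+2$. This determines $j(n)$ up to an additive constant and solves a problem of Beanland
and Hodor.
\end{abstract}

\renewcommand\contentsname{}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The first infinite-dimensional Banach space with no copy of $c_0$ or of any $\ell_p$ was found by
Tsirelson \cite{Ts}. Figiel and Johnson \cite{FJ} described the norm of its dual, now known as
Tsirelson's norm, by the following recursion on the space $c_{00}$ of finitely supported real
sequences. Call nonempty finite sets $E_1<\dots<E_d$ of positive integers \emph{admissible} if
$d\leq\min E_1$, and write $Ex$ for the restriction of a vector $x$ to a set $E$. Put
$\|x\|_0:=\max_i|x_i|$ and
\[
\|x\|_{m+1}:=\max\Big\{\|x\|_m,\ \sup\Big\{\frac12\sum_{i=1}^d\|E_ix\|_m:
E_1<\dots<E_d\text{ admissible}\Big\}\Big\}.
\]
Tsirelson's norm is $\|x\|_T:=\lim_m\|x\|_m$. Let $j(x)$ be the least $m\geq0$ with
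$\|x\|_m=\|x\|_T$, and let $j(n)$ be the largest value of $j(x)$ among the vectors supported in
$\{1,\dots,n\}$.

Casazza and Shura \cite{CS} gave a linear upper bound on $j(n)$ and asked how fast this function
really grows. A logarithmic lower bound is due to Beanland, Duncan, Holt, and Quigley \cite{BDHQ},
and an upper bound of order $\sqrt n$ is due to Beanland, Duncan, and Holt \cite{BDH}. Beanland and
Hodor supplied a lower bound of the same order and so arrived at the following result
\cite[Theorem~1]{BH}.

\begin{theorem}\label{th:main}
For all $n\geq1$,
\[\sqrt{2n}-3\leq j(n)\leq2\sqrt n+4.\]
\end{theorem}

We give a short self-contained proof of both inequalities. The arguments in \cite{BH} analyze and
rebuild norming functionals while keeping track of their depths. Here we use no functionals and
only compare norms of restrictions of a vector.

For the lower bound, we place large coordinates around a given vector in the same positions as in
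\cite[Sections~4 and~5]{BH}. The construction is theirs. The simplification is that all iterated
norms of the new vector are given by one identity (Lemma~\ref{lem:lower}), so there is no need to
describe the functionals that attain the norm.

For the upper bound, we follow one nested sequence of intervals, each of which loses norm when its
first point is deleted. The earlier ideas behind this are as follows. Splitting into as many pieces
as possible, moving the support as far right as possible, and descending through nested supports
all appear, for functionals, in \cite[Section~6]{BH}. Lemma~\ref{lem:two} is our version of the
step in which two consecutive levels are merged. That step originates in \cite[Lemma~1.8]{BDH} and
is generalized in \cite{BH} by means of the insertion property. In our setting it is a sum of two
inequalities.

An advantage of this form is that any number of such inequalities can be summed. Doing so gives a
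stronger result.

\begin{theorem}\label{th:sharp}
For all $n\geq1$,
\[j(n)\leq\sqrt{2n}+2.\]
\end{theorem}

Problem~1 of \cite{BH} asks for a constant $C$ such that $j(n)-C\sqrt n$ is bounded. By
Theorems~\ref{th:main} and~\ref{th:sharp}, the answer is $C=\sqrt2$. We know of no earlier
solution. The paper \cite{BH} also studies norms built from other regular families, which we do not
consider here.

Section~\ref{sec:prelim} collects notation and elementary facts. The lower bound is proved in
Section~\ref{sec:lower}. We construct the nested intervals in Section~\ref{sec:tools} and use them
in Section~\ref{sec:upper}, first to finish the proof of Theorem~\ref{th:main} and then to prove
Theorem~\ref{th:sharp}. Section~\ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

We write $\N:=\{1,2,\dots\}$, $\N_0:=\N\cup\{0\}$, $[a,b]:=\{i\in\N_0:a\leq i\leq b\}$, and
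$[n]:=[1,n]$. An \emph{interval} is a nonempty subset of $\N$ of the form $[a,b]$, and its
\emph{final segments} are the intervals $[c,b]$ with $a\leq c\leq b$. The notation $E<F$ means
$\max E<\min F$. The unit vectors are $e_1,e_2,\dots$, and $\|x\|_{\ell_1}:=\sum_i|x_i|$.

\begin{obs}\label{obs:basic}
Let $x\in c_{00}$, $E\subseteq\N$, and $m\in\N_0$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\cdot\|_m$ is a norm and $\|Ex\|_m\leq\|x\|_m$;
\item $\|x\|_m\leq\max\{\|x\|_0,\frac12\|x\|_{\ell_1}\}\leq\|x\|_{\ell_1}$;
\item $\|x\|_{m+1}=\max\big\{\|x\|_0,\ \frac12\max\sum_{i=1}^d\|E_ix\|_m\big\}$, where the inner
maximum is over all admissible $E_1<\dots<E_d$.
\end{enumerate}
Items \textup{(i)} and \textup{(iii)} remain true with $\|\cdot\|_T$ in place of $\|\cdot\|_m$ and
$\|\cdot\|_{m+1}$.
\end{obs}

\begin{proof}
Each item follows by induction on $m$; for (iii), note that the sums are non-decreasing in $m$.
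Only the intersections of the sets $E_i$ with the finite support of $x$ matter. Hence, the suprema
are attained, and we may let $m\to\infty$.
\end{proof}

\section{Lower bound}\label{sec:lower}

The next lemma raises $j(x)$ by one at the cost of one coordinate on the left and $a-2$ coordinates
on the right.

\begin{lemma}\label{lem:lower}
Let $3\leq a<b$, and let $y\neq0$ be supported in $[a+1,b]$. Put
\[M:=\|y\|_{\ell_1},\qquad G:=\{a\}\cup[b+1,b+a-2],\qquad x:=y+M\sum_{i\in G}e_i.\]
Then, for every $m\in\N_0$,
\[\|x\|_{m+1}=\tfrac12\big((a-1)M+\|y\|_m\big).\]
In particular, $j(x)=j(y)+1$.
\end{lemma}

\begin{proof}
We have $|G|=a-1$, $\|x\|_0=M$, and $\|x\|_{\ell_1}=aM$. For admissible $E_1<\dots<E_d$, consider
$S:=\sum_{i}\|E_ix\|_m$. The interval $[a+1,b]$ and the $a-1$ singletons of $G$ are admissible and
give $S=(a-1)M+\|y\|_m$. We show that no choice gives more, using
Observation~\ref{obs:basic}(ii) in the first two cases.
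\begin{itemize}
\item If $d>a$, then no $E_i$ contains $a$, and so $S\leq\|x\|_{\ell_1}-M=(a-1)M$.
\item If $\|E_ix\|_m>M$ for some $i$, then $2\|E_ix\|_m\leq\|E_ix\|_{\ell_1}$. Thus,
$\|E_ix\|_m\leq\|E_ix\|_{\ell_1}-M$, and again $S\leq\|x\|_{\ell_1}-M$.
\item Otherwise, $S$ has at most $a$ terms, each at most $M$. If it has exactly $a$ terms, then some
$E_i$ misses $G$, and its term is at most $\|y\|_m$.
\end{itemize}
Since $\frac12((a-1)M+\|y\|_m)>M=\|x\|_0$, the identity follows from
Observation~\ref{obs:basic}(iii). It shows that $\|x\|_0<\|x\|_T$, and that $\|x\|_{m+1}=\|x\|_T$
exactly when $\|y\|_m=\|y\|_T$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
For $d\in\N_0$, start with $e_{d+3}$ and $b=d+3$, and apply Lemma~\ref{lem:lower} with
$a=d+2,d+1,\dots,3$ in turn. The resulting vector has $j(x)=d$ and is supported in $[n_d]$, where
\[n_d:=d+3+\sum_{a=3}^{d+2}(a-2)=\frac{d^2+3d+6}{2}.\]
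The bound is trivial for $n<n_0=3$. Otherwise, choose $d$ with $n_d\leq n<n_{d+1}$. Then
$2n\leq 2n_{d+1}-1=d^2+5d+9\leq(d+3)^2$, and so $j(n)\geq d\geq\sqrt{2n}-3$.
\end{proof}

For example, $d=3$ gives $x=(0,0,20,5,1,1,1,1,1,5,5,20)$, whose iterated norms are $20$, $22.5$,
$24$, and $24.375=\|x\|_T$.

\section{Tools for upper bounds}\label{sec:tools}

In this section and the next, we fix a vector $x$ supported in $[n]$ and an integer $m\geq1$ with
$\|x\|_m<\|x\|_T$. If every such $m$ is at most some $K\geq0$, then $j(x)\leq K+1$. Our task is
therefore to bound $m$.

\subsection{Tight intervals}

Write $\nu(E):=\|Ex\|_T$. An interval $I$ is \emph{$k$-deep} if $\|Ix\|_k<\nu(I)$, and it is
\emph{tight} if $\nu(I\setminus\{\min I\})<\nu(I)$. By Observation~\ref{obs:basic}(iii), for a tight
interval $I$,
\begin{equation}\label{eq:tight}
\sum_{i=1}^d\nu(E_i)<2\nu(I)\quad\text{for all admissible }E_1<\dots<E_d
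\text{ contained in }I\setminus\{\min I\}.
\end{equation}
To \emph{trim} a $k$-deep interval $J$ is to replace it by its shortest final segment $I$ with
$\nu(I)=\nu(J)$. This segment is tight. It is also $k$-deep, because
$\|Ix\|_k\leq\|Jx\|_k<\nu(J)=\nu(I)$.

\begin{lemma}\label{lem:split}
Let $k\geq1$, let $I$ be a tight $k$-deep interval, and let $a:=\min I$. Then $a\geq3$, and $I$ has a
partition into exactly $a$ intervals $E_1<\dots<E_a$ such that $\sum_i\nu(E_i)=2\nu(I)$ and some
$E_i$ is $(k-1)$-deep.
\end{lemma}

\begin{proof}
As $\|Ix\|_0<\nu(I)$, Observation~\ref{obs:basic}(iii) gives admissible subsets $E_1<\dots<E_d$ of
$I$ with $\sum_i\nu(E_i)=2\nu(I)$. By \eqref{eq:tight}, $\min E_1=a$, and so $d\leq a$. Tightness
also gives $\nu(E_i)<\nu(I)$ for $i\geq2$, which forces $d\geq3$.

Enlarge the sets to intervals that partition $I$, and then cut these intervals until there are
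$\min\{a,|I|\}$ of them. Neither operation lowers the sum, and the sets stay admissible, so the sum
is still $2\nu(I)$. If no part were $(k-1)$-deep, then we would have
$2\nu(I)=\sum_i\|E_ix\|_{k-1}\leq2\|Ix\|_k$, which is false. A $(k-1)$-deep part is not a singleton.
Hence, there are fewer than $|I|$ parts, and their number is $a$.
\end{proof}

\subsection{A nested sequence}

We define intervals $I_m\supseteq\dots\supseteq I_0$, where $I_k$ is tight and $k$-deep, and we put
$a_k:=\min I_k$. Obtain $I_m$ by trimming $[n]$. Given $I_k$ with $k\geq1$, partition it into $a_k$
\emph{blocks} as in Lemma~\ref{lem:split}, choose a $(k-1)$-deep block $B_k$, and trim $B_k$ to
obtain $I_{k-1}$. Let $\calR_k$ be the set of blocks of $I_k$ to the right of $B_k$, and let
$r_k:=\sum_{E\in\calR_k}\nu(E)$. Note that $\calR_k$ partitions $[\max I_{k-1}+1,\max I_k]$.

We have $3\leq a_m\leq\dots\leq a_0$. The $a_k-1$ blocks other than $B_k$ are nonempty, so
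$|I_k|\geq|I_{k-1}|+a_k-1$. Therefore,
\begin{equation}\label{eq:length}
n\geq|I_k|\geq1+\sum_{i=1}^k(a_i-1)\qquad\text{for every }k\in[m].
\end{equation}
If $a_{k-1}=a_k$, then $I_{k-1}=B_k$ is the first block of $I_k$. As $\nu(I_{k-1})\leq\nu(I_k)$, we
see that
\begin{equation}\label{eq:stall}
a_{k-1}=a_k\quad\Longrightarrow\quad 2\nu(I_k)=\nu(I_{k-1})+r_k\ \text{ and }\ \nu(I_k)\leq r_k.
\end{equation}

\section{Upper bounds}\label{sec:upper}

In view of \eqref{eq:length}, it remains to show that the left endpoints move to the right quickly.

\subsection{Upper bound in Theorem~\ref{th:main}}

\begin{lemma}\label{lem:two}
For every $k\in[3,m]$, we have $a_{k-2}>a_k$.
\end{lemma}

\begin{proof}
Suppose that $a_{k-2}=a_{k-1}=a_k=:a$. Using \eqref{eq:stall} for $k$ and for $k-1$, we get
\[2\nu(I_k)=\nu(I_{k-1})+r_k\leq r_{k-1}+r_k.\]
The $2a-2$ blocks in $\calR_{k-1}\cup\calR_k$ are disjoint and lie in $I_k$ to the right of
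$I_{k-2}$. By \eqref{eq:length}, $|I_{k-2}|\geq a$, so they start at $2a$ or later. Thus, they are
admissible, which contradicts \eqref{eq:tight}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
By Lemma~\ref{lem:two}, for every $k\in[m]$ we have
$a_k-1\geq2+\lfloor(m-k)/2\rfloor\geq(m-k+1)/2$. Now \eqref{eq:length} gives $n\geq m(m+1)/4$, and so
$m\leq2\sqrt n$. Hence, $j(n)\leq2\sqrt n+1$.
\end{proof}

The proof of Theorem~\ref{th:main} is complete.

\subsection{Upper bound in Theorem~\ref{th:sharp}}

Lemma~\ref{lem:two} allows the left endpoint to advance only at every second step. In fact, it
advances at full speed, apart from a delay of at most one each time the index is halved.

\begin{lemma}\label{lem:many}
If $1\leq p\leq q\leq m$ and $q\leq2p$, then $a_p-a_q\geq q-p-1$.
\end{lemma}

\begin{proof}
Take a counterexample with $q-p$ minimal. Then $0\leq a_p-a_q\leq q-p-2$. For $k\in[p+1,q-1]$,
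minimality gives
\[a_p-a_k\geq k-p-1\qquad\text{and}\qquad a_k-a_q\geq q-k-1.\]
The right-hand sides add up to $q-p-2$, so both are equalities. It follows that $a_p=a_{p+1}$, that
$a_{q-1}=a_q$, and that $a_{k-1}=a_k+1$ for all $k\in[p+2,q-1]$.

For $k\in[p+2,q-1]$, at most one block of $I_k$ can then precede $B_k$. Hence,
$2\nu(I_k)\leq\nu(I_k)+\nu(I_{k-1})+r_k$, that is, $\nu(I_k)\leq\nu(I_{k-1})+r_k$. We sum these
inequalities and use \eqref{eq:stall} for $q$ and for $p+1$ to obtain
\[2\nu(I_q)=\nu(I_{q-1})+r_q\leq\nu(I_{p+1})+r_{p+2}+\dots+r_q\leq r_{p+1}+\dots+r_q.\]
The blocks in $\calR_{p+1}\cup\dots\cup\calR_q$ are disjoint and lie in $I_q$ to the right of $I_p$.
By \eqref{eq:length} and the monotonicity of $(a_k)$, their number is at most
\[(q-p)(a_p-1)\leq p(a_p-1)\leq|I_p|\leq\max I_p.\]
Thus, they are admissible, which contradicts \eqref{eq:tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
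For $k\in[m]$, let $t_k$ be the number of $s\in\N_0$ with $2^sk<m$. We can pass from $k$ to $m$ in
$t_k$ steps of the form $p\mapsto\min\{2p,m\}$. Applying Lemma~\ref{lem:many} to each step yields
$a_k\geq a_m+m-k-t_k$. Each $s$ is counted for at most $m/2^s$ values of $k$, so
$\sum_kt_k\leq2m$. By \eqref{eq:length} and $a_m\geq3$,
\[n\geq\sum_{k=1}^m(2+m-k)-2m=\frac{m(m-1)}2\geq\frac{(m-1)^2}{2}.\]
Hence, $m\leq\sqrt{2n}+1$, and $j(n)\leq\sqrt{2n}+2$.
\end{proof}

\section{Open problems}\label{sec:open}

The difference $j(n)-\sqrt{2n}$ always lies between $-3$ and $2$, so an exact formula may be within
reach.

\begin{problem}
For each $d\in\N$, determine the least $n$ with $j(n)\geq d$.
\end{problem}

For an increasing superadditive function $\varphi:\N\to\N$, one may replace the condition
$d\leq\min E_1$ by $d\leq\varphi(\min E_1)$. It is shown in \cite{BH} that the corresponding depth
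has the same order of magnitude as the least $\ell$ with $\varphi(1)+\dots+\varphi(\ell)\geq n$.

\begin{problem}
For which $\varphi$ do these two quantities differ by a bounded amount?
\end{problem}

\end{document}
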